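\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Gabor orthonormal bases from sets that neither tile nor are spectral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fuglede--Gabor problem of Lai and Mayeli asks whether a set $K\subset\R^d$ must tile and be spectral if its normalized indicator function generates a Gabor orthonormal basis. We show that both conclusions fail in every dimension $d\ge2$, already for rational lattices. In the plane, a union of twelve unit squares is a counterexample. We also determine the exact range of the theorem of Lai and Mayeli on lower block triangular lattices with diagonal blocks $A$ and $B$. If $A^tB$ is an integer matrix, then $K$ tiles and is spectral, with no boundedness assumption. For every other pair $A,B$ with $|\det(AB)|=1$, rational or not, some choice of the off-diagonal block admits a bounded $K$ that neither tiles nor is spectral.
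\end{abstract}

\maketitle

{\bf Keywords:} Gabor orthonormal bases, non-separable lattices, spectral sets, weak tiling.

\section{Introduction}

For $g\in L^2(\R^d)$ and a countable set $\Lambda\subset\R^{2d}$, the {\it Gabor system} $\G(g,\Lambda)$ consists of the functions
$$
\pi(a,b)g(x)=e^{2\pi i\langle b,x\rangle}g(x-a),\qquad (a,b)\in\Lambda .
$$
The set $\Lambda$ is {\it separable} if it is a product of two subsets of $\R^d$. We study what the basis property says about a set $K$ when $g$ is a multiple of its indicator function $\chi_K$.

\begin{definition}
Let $K\subset\R^d$ have positive finite Lebesgue measure $|K|$. It {\it tiles} if countably many of its translates partition $\R^d$ up to a null set. It is {\it spectral} if $L^2(K)$ has an orthogonal basis of exponentials. It is a {\it Gabor set} for $\Lambda$ if $\G(|K|^{-1/2}\chi_K,\Lambda)$ is an orthonormal basis of $L^2(\R^d)$.
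\end{definition}

Fuglede \cite{Fu} conjectured that the first two properties are equivalent, and proved this when the translations or the frequencies form a lattice. Tao \cite{Tao} disproved the conjecture, and a recent preprint of Zhang \cite{Zh} gives counterexamples in the plane. A set with both properties is a Gabor set for a separable $\Lambda$. Lai and Mayeli asked about the converse.

\begin{problem}[Fuglede--Gabor problem {\cite[Problem 1.2]{LM}}]\label{FG}
If $K$ is a Gabor set for some $\Lambda$, must $K$ tile and be spectral?
\end{problem}

For separable $\Lambda$ the answer is yes, by Dutkay and Lai \cite{DL}; see also \cite{DPL}. Further evidence came from unions of two intervals \cite{AAK} and from classes of convex bodies \cite{CL,IM}. Lai and Mayeli expected a positive answer for all lattices, and studied those of the form
\begin{equation}\label{lower}
\Lambda=\begin{pmatrix}A&O\\ C&B\end{pmatrix}(\Z^{2d}),\qquad |\det(AB)|=1 .
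\end{equation}
These include all rational lattices of density one. Their main result \cite[Theorem 1.4]{LM} gives a positive answer when $K$ is bounded and $A^tB$ is an integer matrix. Recently Liehr \cite{Li} classified the compactly supported windows of Gabor orthonormal bases for all lattices in $\R^2$. This settles the problem positively for bounded sets and lattices when $d=1$.

\medskip
\noindent{\bf Main results of the paper.} We show that boundedness can be dropped from the theorem of Lai and Mayeli, and that their condition on $A$ and $B$ is necessary as well as sufficient.

\begin{theorem}\label{main}
Let $A,B$ be real $d\times d$ matrices with $|\det(AB)|=1$.
\begin{enumerate}
\item[(i)] Suppose that $A^tB$ is an integer matrix, and let $C$ in \eqref{lower} be arbitrary. Let $g\in L^2(\R^d)$ vanish outside a set of finite measure. Then $\G(g,\Lambda)$ is an orthonormal basis if and only if $|g|=|K|^{-1/2}\chi_K$ for a fundamental domain $K$ of $A(\Z^d)$. In particular, every Gabor set for $\Lambda$ tiles and is spectral.
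\item[(ii)] Suppose that $A^tB$ is not an integer matrix. Then there are a matrix $C$, with $B^{-1}C$ rational, and a bounded Gabor set $K$ for the lattice \eqref{lower} that neither tiles nor is spectral. If $A^tB$ is rational, $K$ can be taken to be a finite union of parallelepipeds.
\end{enumerate}
\end{theorem}

The following counterexample can be checked by hand.

\begin{theorem}\label{twelve}
Let $K=S+[0,1)^2$, where
$$
S=\{(0,0),(2,0),(-1,2),(0,2),(2,2),(1,4),(2,-1),(1,1),(3,1),(4,1),(1,3),(3,3)\}.
$$
Then $K$ is a Gabor set for the lattice \eqref{lower} with
$$
A=\begin{pmatrix}2&-1\\0&2\end{pmatrix},\qquad
B=\begin{pmatrix}1/2&1/4\\0&1/2\end{pmatrix},\qquad
C=\begin{pmatrix}3/8&1/4\\1/4&0\end{pmatrix}.
$$
For every $d\ge2$, the set $K\times[0,1)^{d-2}$ is a Gabor set for a rational lattice, and it neither tiles nor is spectral.
\end{theorem}

After the change of variables that makes $A$ the identity, this also disproves \cite[Conjecture 7.1]{LM}. On the positive side, Liehr's method extends to higher dimensions as follows.

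\begin{theorem}\label{commuting}
Let $\Lambda\subset\R^{2d}$ be a lattice of density one such that the operators $\pi(\lambda)$, $\lambda\in\Lambda$, commute. If $\G(g,\Lambda)$ is an orthonormal basis for some compactly supported $g$, then $\Lambda$ has the form \eqref{lower} with $A^tB$ an integer matrix. Hence every bounded Gabor set for $\Lambda$ tiles and is spectral.
\end{theorem}

This removes the rationality assumption from the result on upper triangular lattices in \cite[Theorem 1.6]{LM}. For $d=1$ the operators always commute, and one recovers Liehr's result. Since a lattice carrying a Gabor orthonormal basis has density one, we obtain the following.

\begin{corollary}
For bounded sets and lattices, Problem \ref{FG} has a positive answer if and only if $d=1$.
\end{corollary}

\noindent{\bf Outline of the paper.} Section \ref{prelim} gives a pointwise criterion for the basis property and an obstruction to both tiling and spectrality. The positive results are proved in Section \ref{positive}, and Theorem \ref{twelve} in Section \ref{squares}. Sections \ref{rational} and \ref{irrational} prove Theorem \ref{main}(ii) for rational and irrational $A^tB$, respectively. Section \ref{open} contains a counterexample to a related conjecture of Liu and Wang, and the questions that remain open.

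\section{Preliminaries}\label{prelim}

For a lattice \eqref{lower} we write
$$
\Gamma=A(\Z^d),\qquad L=B^{-t}(\Z^d),\qquad H=\Gamma+L .
$$
The lattices $\Gamma$ and $L$ have the same covolume. They are equal exactly when $A^tB$ is an integer matrix, and $\Gamma\cap L$ has rank $d$ exactly when $A^tB$ is rational. The matrix $C$ defines a bicharacter
$$
\beta(m,l)=e^{-2\pi i\langle CA^{-1}m,\,l\rangle},\qquad m\in\Gamma,\ l\in L .
$$
Since $\beta(Aj,B^{-t}k)=e^{-2\pi i\langle B^{-1}Cj,k\rangle}$, every bicharacter of finite order on $\Gamma\times L$ comes from some $C$ with $B^{-1}C$ rational. We will therefore prescribe $\beta$ instead of $C$.

\medskip
\noindent{\bf 1. A pointwise criterion.} An orthonormal Gabor system on a lattice of density one is complete \cite[Proposition 2.2]{LM}. The usual periodization argument then gives the next lemma.

\begin{lemma}\label{criterion}
Let $\|g\|=1$. Then $\G(g,\Lambda)$ is an orthonormal basis if and only if there is $c>0$ such that, for every $m\in\Gamma$,
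\begin{equation}\label{fiber}
\sum_{l\in L}g(x+l)\overline{g(x+l-m)}\,\beta(m,l)=c\,\delta_{m,0}\qquad\text{for a.e. }x .
\end{equation}
\end{lemma}

\begin{proof}
Multiplied by $e^{-2\pi i\langle CA^{-1}m,x\rangle}$, the left side is the $L$-periodization of an integrable function. Up to a constant factor, its Fourier coefficients are $\langle g,\pi(m,CA^{-1}m+Bn)g\rangle$, $n\in\Z^d$. So \eqref{fiber} is equivalent to orthogonality of the system.
\end{proof}

We call the cosets of $\Gamma$ in $\R^d$ {\it rows}, and the cosets of $L$ {\it columns}.

\begin{definition}
Let $N\ge1$. A set $S\subset\R^d$ that meets each column in a finite set is an {\it $N$-block} if
\begin{equation}\label{block}
\sum_{l\in L}\chi_S(x+l)\chi_S(x+l-m)\,\beta(m,l)=N\delta_{m,0}\qquad\text{for all }x\in S+L,\ m\in\Gamma .
\end{equation}
\end{definition}

It suffices to check \eqref{block} at one point $x$ of each column that meets $S$. We will use three facts.
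\begin{enumerate}
\item[(B1)] Translates of an $N$-block $S$, and of $-S$, are $N$-blocks. For $-S$ this uses $\beta(-m,-l)=\beta(m,l)$.
\item[(B2)] A union of $N$-blocks, no two of which meet a common row or a common column, is an $N$-block. Indeed, $x+l$ lies in the column of $x$, and $x+l-m$ lies in the row of $x+l$, so all nonzero terms of \eqref{block} come from one block.
\item[(B3)] A measurable $N$-block $K$ with $K+L=\R^d$ up to a null set is a Gabor set for $\Lambda$. This follows from Lemma \ref{criterion}.
\end{enumerate}

\medskip
\noindent{\bf 2. Weak tiling.} Lev and Matolcsi \cite[Theorem 1.5]{LeM} proved that if $K$ is a bounded spectral set, then there is a positive locally finite measure $\nu$ with
\begin{equation}\label{weak}
\chi_K*\nu=1-\chi_K\quad\text{a.e.}
\end{equation}
The same is clearly true if $K$ tiles. The next lemma is a quantitative form of their observation that a hole in $K$ can rule out \eqref{weak}. Put
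$$
\Delta(K)=\{t\in\R^d:\ |K\cap(K+t)|>0\}=-\Delta(K).
$$

\begin{lemma}\label{hole}
Let $K,E$ be bounded Borel sets with $|E|>0$ and $|E\cap K|=0$, and suppose that $s-E\subset K$ up to a null set for some $s$. Suppose that $E-w\subset\Delta(K)$ for all $w\in K$ outside a set of measure less than $|E|$. Then $K$ neither tiles nor is spectral.
\end{lemma}

\begin{proof}
Suppose that \eqref{weak} holds. Integrating it over $K$ gives $\nu(\Delta(K))=0$. Integrating it over $E$ gives
$$
|E|=\int_K\nu(E-w)\,dw .
$$
For a.e. $w$ we have $\nu(E-w)=(\chi_{s-E}*\nu)(s-w)\le(\chi_K*\nu)(s-w)\le1$. The integrand also vanishes outside a set of measure less than $|E|$. This is a contradiction.
\end{proof}

We will apply this to sets that are nearly symmetric, but have a hole whose mirror image is filled. Let $D_r$ be the open ball of radius $r$ about $0$ for a fixed norm.

\begin{lemma}\label{mirror}
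Let $K$ be a bounded Borel set, $T\subset\R^d$ a finite set, $s\in\R^d$ and $r>0$. Suppose that
\begin{enumerate}
\item[(a)] $|K\cap D_r|=0$, and $s+D_{2r}\subset K$ up to a null set;
\item[(b)] $T+D_{3r}\subset\Delta(K)$;
\item[(c)] $|K\cap(s-w+D_r)|>0$ for all $w\in K\setminus(T+D_{2r})$ outside a set of measure less than $|D_r|$.
\end{enumerate}
Then $K$ neither tiles nor is spectral.
\end{lemma}

\begin{proof}
Take $E=D_r$ in Lemma \ref{hole}. If $w\in T+D_{2r}$, then $E-w\subset-(T+D_{3r})\subset\Delta(K)$. Now let $w$ satisfy the inequality in (c), and let $t\in E-w$. Then $(s-w+D_r)-t\subset s+D_{2r}$. By (a), $K\cap(K+t)$ contains almost all of $K\cap(s-w+D_r)$, so $t\in\Delta(K)$.
\end{proof}

By the Lebesgue density theorem, the inequality in (c) holds for almost every $w$ with $s-w\in K$.

\section{Proof of Theorems \ref{main}(i) and \ref{commuting} -- The positive cases}\label{positive}

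The first proof uses the lexicographic argument of \cite[Proposition 4.1]{LM}. Applying it to one column at a time makes boundedness unnecessary.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Here $\Gamma=L$. Suppose that $\G(g,\Lambda)$ is an orthonormal basis. For a.e. $x$, the set $\{l\in L:g(x+l)\ne0\}$ is finite and \eqref{fiber} holds for all $m$. Taking $m=0$ shows that this set is nonempty. Order $L\cong\Z^d$ lexicographically, and let $m$ be the largest element of the set minus the smallest. The sum in \eqref{fiber} then has exactly one nonzero term, so $m=0$. Thus $K=\{g\neq0\}$ is a fundamental domain of $L$, and $|g|^2=c\chi_K$.

Conversely, such a function $g$ satisfies \eqref{fiber}, since all terms vanish when $m\ne0$. Finally, a fundamental domain of $L$ tiles and has spectrum $B(\Z^d)$.
\end{proof}

The next proof follows the strategy of Liehr \cite{Li}, who used zero-free functions of exponential type to treat $d=1$.

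\begin{proof}[Proof of Theorem \ref{commuting}]
Choose a basis $(\lambda_j)$ of $\Lambda$, and put $U_\lambda=\prod_j\pi(\lambda_j)^{n_j}$ for $\lambda=\sum n_j\lambda_j$. This is a representation of $\Lambda$, and $U_\lambda$ is a unimodular multiple of $\pi(\lambda)$. Let $\widehat\Lambda$ be the dual torus. Define a unitary map $W:L^2(\R^d)\to L^2(\widehat\Lambda)$ by $(WU_\lambda g)(z)=z(\lambda)$.

For $\xi\in\R^d$ put $F_\xi=W\pi(0,\xi)g$, and define $z_\xi\in\widehat\Lambda$ by $z_\xi(a,b)=e^{2\pi i\langle\xi,a\rangle}$. The commutation relations give
\begin{equation}\label{cocycle}
\big(W\pi(0,\xi)W^{-1}\varphi\big)(z)=F_\xi(z)\,\varphi(zz_\xi)
\end{equation}
for trigonometric polynomials $\varphi$. The operator on the left is unitary. So $|F_\xi|=1$ a.e., and \eqref{cocycle} holds for all $\varphi\in L^2(\widehat\Lambda)$.

For a multi-index $\alpha$ let $a_\alpha=W(x^\alpha g)$. By compact support, $\|a_\alpha\|\le R^{|\alpha|}$ for some $R>0$. Hence $\sum_\alpha(2R)^{-|\alpha|}|a_\alpha(z)|<\infty$ for a.e. $z$, and
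$$
F_\xi(z)=\sum_\alpha\frac{(2\pi i\xi)^\alpha}{\alpha!}\,a_\alpha(z)
$$
is an entire function of exponential type in $\xi\in\mathbb C^d$. For a.e. $z$ it has modulus one at all rational $\xi$, hence on $\R^d$. Thus $F_\xi(z)\overline{F_{\bar\xi}(z)}=1$ on $\mathbb C^d$, and the function has no zeros. Since $F_0=1$, it follows that
$$
F_\xi(z)=\exp\Big(2\pi i\sum_j\xi_j\tau_j(z)\Big),\qquad\tau_j=W(x_jg).
$$
By \eqref{cocycle}, $F_{\xi+\eta}(z)=F_\eta(z)F_\xi(zz_\eta)$. So $\tau_j(zz_\eta)=\tau_j(z)$ a.e., for every $\eta$. The Fourier coefficients of $\tau_j$ therefore vanish at all $(a,b)\in\Lambda$ with $a\ne0$.

Let $V=\{b:(0,b)\in\Lambda\}$. We have shown that $x_jg$ is an $L^2$-limit of functions $p_ng$, where the $p_n$ are trigonometric polynomials with frequencies in $V$. Along a subsequence, $p_n(x)\to x_j$ a.e. on $K=\{g\ne0\}$. If $y\neq0$ is orthogonal to $V$, then the $p_n$ have period $y$, and choosing $j$ with $y_j\neq0$ gives $|K\cap(K+y)|=0$. This is impossible for small $y$. Hence $V=B(\Z^d)$ for an invertible matrix $B$.

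Commutativity gives $\langle a,v\rangle\in\Z$ for all $(a,b)\in\Lambda$ and $v\in V$. So the projection of $\Lambda$ to the first factor is a lattice $A(\Z^d)$ with $A^tB$ an integer matrix, and $\Lambda$ has the form \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{twelve} -- Twelve squares}\label{squares}

The example comes from a $4\times4$ Hadamard matrix whose rows stay orthogonal when one entry in each row and column is replaced by zero. Define $\sigma:\F_2^2\to\F_2^2$ by $\sigma(u_1,u_2)=(u_1+u_2,u_2)$. Then
\begin{equation}\label{aniso}
u\cdot\sigma u=u_1^2+u_1u_2+u_2^2=1\qquad\text{for }u\ne0 .
\end{equation}

\begin{lemma}\label{four}
Let $m_u\in\Gamma$, $u\in\F_2^2$, be distinct modulo $L$, and let $l_w\in L$, $w\in\F_2^2$, be distinct modulo $\Gamma$. Suppose that
$$
\beta(m_u-m_{u'},\,l_w-l_{w'})=(-1)^{(u-u')\cdot(w-w')}\qquad\text{for all }u,u',w,w'.
$$
Then for each $e\in\F_2^2$ the set $S_e=\{m_u+l_w:\ w\ne\sigma u+e\}$ is a $3$-block.
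\end{lemma}

\begin{proof}
Take $x=m_u$ in \eqref{block}. A nonzero term has $l=l_w$ and $m_u+l_w-m=m_{u'}+l_{w'}$. Reducing modulo $\Gamma$ gives $w=w'$, so $m=m_u-m_{u'}$. If $u=u'$, there are three terms, each equal to $1$. If $u\ne u'$, there are two terms, indexed by the complement of $\{\sigma u+e,\sigma u'+e\}$. These two indices differ by $\sigma(u-u')$, so the terms cancel by \eqref{aniso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twelve}]
Here $B^{-t}=A^t$, so
$$
\Gamma=\{(x,y)\in\Z^2:\ 4\mid 2x+y\},\qquad L=\{(x,y)\in\Z^2:\ 4\mid x+2y\}.
$$
Put
\begin{align*}
m_{00}&=(0,0),& m_{10}&=(2,0),& m_{01}&=(-1,2),& m_{11}&=(1,2),\\
l_{00}&=(0,0),& l_{10}&=(0,2),& l_{01}&=(2,1),& l_{11}&=(2,-1).
\end{align*}
The $m_u\in\Gamma$ represent $\Z^2/L$, and the $l_w\in L$ represent $\Z^2/\Gamma$. We have $m_u=Au$ for $u\in\{0,1\}^2$, and pairing the columns of $C$ with the $l_w$ gives $\beta(m_u,l_w)=(-1)^{u\cdot w}$. For $e=(0,1)$, the four sums omitted from $S_e$ are $(2,1)$, $(4,-1)$, $(-1,4)$ and $(1,2)$, and the other twelve form $S$. So $S$ is a $3$-block with $S+L=\Z^2$. The translates $x+S$, $x\in[0,1)^2$, lie in different cosets of $\Z^2$. By (B1)--(B3), $K$ is a Gabor set.

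Let $z=(1,2)\notin S$. Up to sign, $S-z$ consists of ten vectors. Three of them, $(2,0)$, $(0,2)$ and $(2,-1)$, belong to $S$, which contains $0$. The other seven are
\begin{align*}
(1,0)&=(0,2)-(-1,2),&(0,1)&=(2,0)-(2,-1),&(1,2)&=(1,4)-(0,2),\\
(2,1)&=(4,1)-(2,0),&(1,-2)&=(2,-1)-(1,1),&(1,-3)&=(2,0)-(1,3),\\
(3,-1)&=(3,1)-(0,2).
\end{align*}
Hence $z-S\subset S-S$. The square $E=z+(0,1)^2$ is disjoint from $K$, and
$$
E-K\subset S-S+(-1,1)^2=\Delta(K).
$$
By Lemma \ref{hole}, $K$ neither tiles nor is spectral.

For $d>2$, take the tensor product with the basis $\G(\chi_{[0,1)^{d-2}},\Z^{2d-4})$, and apply Lemma \ref{hole} to $E\times(0,1)^{d-2}$.
\end{proof}

\section{Proof of Theorem \ref{main}(ii) -- Rational matrices}\label{rational}

Suppose that $A^tB$ is rational but is not an integer matrix. By the elementary divisor theorem, $H$ has a basis $f_1,\dots,f_d$ such that
$$
\Gamma=\bigoplus_i a_i\Z f_i,\qquad L=\bigoplus_i b_i\Z f_i,\qquad\gcd(a_i,b_i)=1,\qquad\prod_i a_i=\prod_i b_i>1 .
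$$
After reordering, some prime $p$ divides both $b_1$ and $a_2$. Use the coordinates given by the basis
$$
\frac{a_1b_1}{p}f_1,\quad\frac{a_2b_2}{p}f_2,\quad f_3,\ \dots,\ f_d .
$$
Write $[x,y]$ for the vector with coordinates $(x,y,0,\dots,0)$, and let $P=\{[x,y]:x,y\in\Z\}\subset H$. For integers $x,y$ we have
$$
[x,y]\in\Gamma\iff p\mid y,\qquad [x,y]\in L\iff p\mid x .
$$
We choose the bicharacter of finite order
$$
\beta(m,l)=\exp(2\pi i\,m_2l_1/p^6),
$$
where $m_2$ is the second coordinate of $m$ and $l_1$ is the first coordinate of $l$.

\begin{lemma}\label{cube}
Let $a\in\{3,4\}$, $m=[1,p^a]$, $l=[p^a,1]$ and $v=[v_1,v_2]$, where $v_1\equiv v_2\equiv p^{5-a}\pmod{p^{6-a}}$. Then
$$
S(a,v)=\{im+jv+kl:\ 0\le i,j,k<p\}
$$
is a $p^2$-block, and $S(a,v)+L=P+L$.
\end{lemma}

\begin{proof}
We have $m\in\Gamma$, $l\in L$ and $0\neq v\in\Gamma\cap L$. The column of $im+jv+kl$ determines $i$, and its row determines $k$. So the $p^3$ points are distinct, and they meet all $p$ columns in $P+L$. With $\zeta=\exp(2\pi\sqrt{-1}/p)$,
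$$
\beta(m,l)=1,\qquad\beta(v,l)=\beta(m,v)=\zeta .
$$
Consider the sum in \eqref{block} at $x=im$, for a shift $\gamma\in\Gamma$. It has no nonzero term unless $\gamma=(i-i')m+nv$ with $0\le i'<p$ and $|n|<p$. In that case $i'$ and $n$ are unique, and the sum equals
$$
\Big(\sum_{k=0}^{p-1}\beta(\gamma,l)^k\Big)\Big(\sum_{j:\ 0\le j,\,j-n<p}\beta(\gamma,v)^j\Big).
$$
If $n\ne0$, the first factor vanishes because $\beta(\gamma,l)=\zeta^n$. If $n=0$ and $i\ne i'$, the second vanishes because $\beta(\gamma,v)=\zeta^{i-i'}$. If $\gamma=0$, the product is $p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) for rational $A^tB$]
Call a finite $p^2$-block $T\subset H$ {\it full} if $T+L=H$. The subgroups $\Gamma+P$ and $L+P$ have the same finite index in $H$. Their sum is $H$, so every coset of one meets every coset of the other. They therefore have a common set $R$ of coset representatives with $0\in R$. By (B1) and (B2), each set $R+S(a,v)$ is a full block containing $0$.

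Put $v^*=[p,p]$ and consider the full block $T^*=v^*+R+S(4,v^*)$. Its elements are
$$
h=c+i[1,p^4]+jv^*+k[p^4,1],\qquad c\in R,\quad 0\le i,k<p,\quad 1\le j\le p .
$$
None of them is $0$, since $h=0$ would force $c=0$, then $i=k=0$, and then $j=0$.

We claim that for each $h\in T^*$ some full block $T_h$ contains both $0$ and $h$. If $j<p$, take $T_h=R+S(4,v^*)$. If $j=p$, write
$$
h=c+i[1,p^3]+v+k[p^3,1],\qquad v=[\,p^2+k(p^4-p^3),\ p^2+i(p^4-p^3)\,],
$$
and take $T_h=R+S(3,v)$.

Now use the maximum norm with respect to $f_1,\dots,f_d$, so that $D_{1/2}$ is a fundamental domain of $H$ up to a null set. Let $D^+$ be the half of $D_{1/2}$ where the first coordinate is positive. For small $r$, choose disjoint balls $X_h\subset D^+\setminus D_{2r}$ of radius $2r$, one for each $h\in T^*$. Fix $s\in T^*$ and define
$$
T(x)=\begin{cases}
T_h,&x\in X_h,\\
T^*,&x\in(D^+\cup D_{2r})\setminus\bigcup_hX_h,\\
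s-T(-x),&x\in(-D^+)\setminus D_{2r}.
\end{cases}
$$
All these sets are full blocks. By (B1)--(B3), $K=\bigcup_x(x+T(x))$ is a Gabor set. Up to a null set it is a finite union of parallelepipeds.

We apply Lemma \ref{mirror} with $T=T^*$. Condition (a) holds because $0\notin T^*$ and $s\in T^*$. Condition (b) holds because $K$ contains $X_h$ and $X_h+h$, so that $h+D_{4r}\subset\Delta(K)$. Condition (c) holds because $K\setminus(T^*+D_{2r})$ is invariant under $w\mapsto s-w$. So $K$ neither tiles nor is spectral.
\end{proof}

\section{Proof of Theorem \ref{main}(ii) -- Irrational matrices}\label{irrational}

Suppose that $A^tB$ has an irrational entry. Then $d\ge2$, and the groups
$$
G=L/(\Gamma\cap L),\qquad G'=\Gamma/(\Gamma\cap L)
$$
are infinite. Each coset of $H$ now contains infinitely many rows and columns. We will divide them measurably into finite families, and fill each family with $3$-blocks that occupy three or four columns. We use two known results. The cardinality of a finite set $F$ is denoted by $\#F$.

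\begin{theorem}[Grepstad--Kolountzakis {\cite[Theorem 1]{GK}}]\label{GK}
For any two lattices in $\R^d$ of equal covolume, some bounded measurable set tiles by both.
\end{theorem}

\begin{theorem}[Conley et al. {\cite[Theorem 3.6]{CJ}}]\label{CJ}
Let a countable amenable group $G$ act freely on a standard probability space, preserving the measure. Let $\Sigma\subset G$ be finite and nonempty, and let $\eta>0$. Then there are finitely many finite sets $F_i\subset G$ with $\#(\Sigma F_i\,\triangle\, F_i)<\eta\,\#F_i$, and Borel sets $X_i$, such that the sets $F_ix$, $x\in X_i$, partition an invariant set of full measure.
\end{theorem}

\subsection{Pairs and fillings}
Fix surjective homomorphisms
$$
(\phi_2,\phi_3):\Gamma\to\F_2^2\times\F_3,\qquad(\psi_2,\psi_3):L\to\F_2^2\times\F_3 ,
$$
and call their twelve values {\it colors}. We choose
$$
\beta(m,l)=(-1)^{\phi_2(m)\cdot\psi_2(l)}\,e^{2\pi i\phi_3(m)\psi_3(l)/3}.
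$$
A {\it pair} $(I,J)$ of size $k$ consists of $k$ elements of $\Gamma$ that are distinct modulo $L$, and $k$ elements of $L$ that are distinct modulo $\Gamma$. It is {\it $\theta$-balanced} if each color occurs at least $\theta k$ times in $I$ and at least $\theta k$ times in $J$. A {\it filling} of the pair is a $3$-block $S\subset I+J$ with $S+L=I+L$.

A {\it triple} in $\Gamma$ or in $L$ is a set of three elements with distinct $\F_3$-colors. It is {\it pure} if their $\F_2^2$-colors agree. A {\it quadruple} is a set of four elements with distinct $\F_2^2$-colors. It is {\it pure} if their $\F_3$-colors agree.

If a pair consists of two quadruples, at least one of them pure, then Lemma \ref{four} gives four fillings $S_e$. If it consists of two triples, at least one of them pure, then $I+J$ is a filling. Indeed, for $x\in I$ and $m\ne0$, the sum in \eqref{block} either has no nonzero terms or is a multiple of the sum of the three cube roots of unity.

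\begin{lemma}\label{fill}
Every $\frac3{37}$-balanced pair has a filling.
\end{lemma}

\begin{proof}
Let $k$ be the size and $n=\lceil3k/37\rceil$. Call a set with one element of each color a dozen. Then $I$ consists of $n$ disjoint dozens and $k-12n\le n/3$ extra elements. Assign three dozens to each extra element.

Suppose that an extra element has $\F_3$-color $c$. From its first dozen take a quadruple with $\F_3$-colors $c,c,c+1,c+2$. The other eight elements and the extra one form three triples. Split the second dozen into four pure triples, and the third into three pure quadruples. Finally, split all unassigned dozens into pure triples.

Do the same with $J$. The two sets now have equally many triples and equally many quadruples, and at least half of each kind are pure. So we can match the parts of $I$ with parts of $J$ of the same kind, in such a way that each match has a pure member. By (B2), the union of fillings of the matched parts is a filling of $(I,J)$.
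\end{proof}

\subsection{Schemes}
A {\it cell} $(x,I,J)$ is a pair together with a base point $x\in\R^d$. It {\it owns} the columns $x+m+L$, $m\in I$, and the rows $x+l+\Gamma$, $l\in J$. A {\it scheme} is a finite union of families $\{(x,I,J):x\in X\}$, with each $X$ bounded and Borel, such that every row and every column is owned by exactly one cell. Here and below we discard $H$-invariant null sets. Every null set lies in one, since $H$ is countable.

Choose a filling $S$ for each family of a scheme. By (B1)--(B3), the union of the sets $X+S$ is a bounded Gabor set.

\begin{lemma}\label{scheme}
There is a scheme whose pairs are all $0.083$-balanced and have size at least $10^4$.
\end{lemma}

\begin{proof}
By Theorem \ref{GK}, some bounded Borel set $\Omega$ meets each row and each column exactly once. For $x\in\Omega$, let $\rho_lx$ be the point of $\Omega$ in the row $x+l+\Gamma$, and let $\rho'_mx$ be the point of $\Omega$ in the column $x+m+L$. These are free measure-preserving actions of $G$ and $G'$, with the same orbits $(x+H)\cap\Omega$.

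We have $\rho'_mx=x+m+l=\rho_lx$ for some $l\in L\cap(\Omega-\Omega-m)$. Thus each $\rho'_m$ agrees piecewise with finitely many maps $\rho_l$. The same holds with the two actions interchanged.

Apply Theorem \ref{CJ} to $\rho$. It partitions $\Omega$ into sets
$$
\{\rho_fx:f\in F\}=\{\rho'_fx:f\in F'\},\qquad F\subset G,\quad F'\subset G',
$$
with finitely many shapes $F$. By the previous paragraph, only finitely many $F'$ occur, so we may subdivide the bases until $F'$ is constant on each. For any lifts $I\subset\Gamma$ of $F'$ and $J\subset L$ of $F$, the cell $(x,I,J)$ owns exactly the rows and columns that meet the displayed set. These cells therefore form a scheme.

We can make all the $F$ as nearly invariant as we wish under any given finite subset of $G$. Since each $\rho'_m$ agrees piecewise with finitely many $\rho_l$, we can at the same time make all the $F'$ as nearly invariant as we wish under any given finite subset of $G'$. As the groups are infinite, this makes $F$ and $F'$ as large as we wish. It also makes them nearly equidistributed in any given finite quotients of $G$ and $G'$.

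The color of an element of $G$ is well defined modulo $(\psi_2,\psi_3)(\Gamma\cap L)$, and every color in that class is attained by some lift. Spreading the lifts evenly within each class, we make all color frequencies in $J$ as close to $1/12$ as we wish. The same applies to $I$. Since $1/12>0.083$, the lemma follows.
\end{proof}

For $m\in\Gamma$ and $l\in L$, the cells $(x+m+l,I,J)$ and $(x,I+m,J+l)$ own the same rows and columns. So finitely many cells of a scheme with base points in $x+H$ can be {\it merged} at $x$: we move their base points to $x$ in this way and take the unions of their sets. Translation only permutes the colors, so merging $\theta$-balanced cells gives a $\theta$-balanced cell.

\begin{lemma}\label{insert}
Let a scheme be given. Let $Y\subset\R^d$ be a finite set whose points are distinct modulo $H$, and let $(I_y,J_y)$, $y\in Y$, be pairs of size at most $4$. For all small $\varepsilon>0$, the following cells form a scheme:
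\begin{enumerate}
\item the inserted cells $(x,I_y,J_y)$, where $y\in Y$ and $x\in y+D_\varepsilon$;
\item the old cells that share no row or column with an inserted cell;
\item for each inserted cell $(x,I_y,J_y)$, the cell obtained by merging at $x$ all old cells that share a row or column with it, and then deleting the rows and columns of the inserted cell.
\end{enumerate}
The pairs that occur belong to a finite list independent of $\varepsilon$. If the old cells merged in {\rm(3)} are $\theta$-balanced and have size at least $k>4$, then the resulting cell is $(\theta-4/k)$-balanced and has size at least $k-4$.
\end{lemma}

\begin{proof}
Let $\varepsilon\le1$. If an old cell $(x',I,J)$ shares a row or column with $(x,I_y,J_y)$, then
$$
x'-x\in(J_y-J+\Gamma)\cup(I_y-I+L).
$$
The base points are bounded, so $x'-x$ lies in a finite set $\Phi\subset H$ independent of $\varepsilon$. For small $\varepsilon$, the balls $y+D_\varepsilon$ are disjoint and no two distinct points of $Y+D_\varepsilon$ differ by an element of $\Phi-\Phi$. Then each old cell is involved with at most one inserted cell. Hence every row and column still has exactly one owner.

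The pair in (3) depends only on $y$ and on which of the sets $X-h$ contain $x$, where $h\in\Phi$ and $X$ is the base of an old family. This gives finitely many Borel families. The last assertion holds because at most four elements are deleted from each merged set.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{main}(ii) for irrational $A^tB$]
Each color class of $\Gamma$ has infinite image in $G'$, and each color class of $L$ has infinite image in $G$. So we can make the following choices.

Choose $m_1,m_2\in\Gamma$ of colors $((1,0),0)$ and $((0,1),0)$, and $l_1,l_2\in L$ of the same two colors, so that
$$
I_0=\{0,m_1,m_2,m_1+m_2\},\qquad J_0=\{0,l_1,l_2,l_1+l_2\}
$$
form a pair. Index these pure quadruples by their $\F_2^2$-colors, and let $S_e$ be the fillings from Lemma \ref{four}. Put $s=m_1+m_2+l_1+l_2$. Since $\sigma(1,1)=(0,1)$, we have
\begin{equation}\label{Se}
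0\notin S_0,\qquad s\in S_0,\qquad s-S_e=S_{e+(1,0)} .
\end{equation}
Each point of $I_0+J_0$ is omitted from exactly one $S_e$. So for each $h\in S_0$, some $S_e$ contains both $0$ and $h$.

Also choose five pure triples in $\Gamma$, each containing $0$, whose union has eleven elements that are distinct modulo $L$. Choose five pure triples in $L$ in the same way, with the roles of $\Gamma$ and $L$ interchanged.

\medskip
\noindent{\it Step 1: creating the hole.}
Start with the scheme of Lemma \ref{scheme}. By Lemma \ref{insert}, insert the cells $(x,I_0,J_0)$, $x\in D_\delta$, and call them {\it central}. We take $\delta$ so small that the nonzero differences of the eleven chosen elements of $\Gamma$ have distance more than $2\delta$ from $L$, and likewise with $\Gamma$ and $L$ interchanged. The rows and columns owned by the central cells have union
$$
Z=(D_\delta+I_0+L)\cup(D_\delta+J_0+\Gamma).
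$$
This set satisfies $s-Z=Z$. It is a locally finite union of balls, so $|\overline Z\setminus Z|=0$.

For small $r>0$, choose a Borel function $e:D_\delta\to\F_2^2$ such that
\begin{itemize}
\item $e=0$ on $D_{2r}$;
\item each of the four values is taken on a whole ball of radius $2r$;
\item $e(-x)=e(x)+(1,0)$ for a.e. $x\in D_\delta\setminus D_{2r}$.
\end{itemize}
To do so, place four disjoint balls in one half of $D_\delta\setminus D_{2r}$, and use the last rule to define $e$ on the other half. Fill the central cell at $x$ with $S_{e(x)}$. The other cells are $0.0826$-balanced and have size at least $9996$, so Lemma \ref{fill} fills them. Let $K_1$ be the resulting bounded Gabor set.

The set $K_1\cap Z$ is the union of the central blocks $x+S_{e(x)}$. By \eqref{Se}, it misses $D_r\subset Z$ and contains $s+D_{2r}$. For each $h\in S_0$ it contains a ball of radius $2r$ together with its translate by $h$. Moreover, $(K_1\cap Z)\setminus(S_0+D_{2r})$ is invariant under $w\mapsto s-w$, up to a null set. Hence any set that agrees with $K_1$ on $Z$ satisfies (a) and (b) of Lemma \ref{mirror} with $T=S_0$. It also satisfies the inequality in (c) at almost all of its points in $Z\setminus(S_0+D_{2r})$.

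\medskip
\noindent{\it Step 2: adding small balls near the mirror image.}
The bounded set $s-(K_1\setminus\overline Z)$ lies in the open set $\R^d\setminus\overline Z$. Choose a finite set $Y\subset\R^d\setminus\overline Z$ with
\begin{equation}\label{net}
s-(K_1\setminus\overline Z)\subset Y+D_{r/2}.
\end{equation}
Starting from a finer net and perturbing it, we may assume that the points of $Y$ are distinct modulo $H$.

Fix $y\in Y$. By the choice of $\delta$, at most four of the eleven chosen elements $m\in\Gamma$ satisfy $y+m\in\overline{D_\delta}+I_0+L$, at most one for each element of $I_0$. The element $0$ is not among them, because $y\notin\overline Z$. So one of the five triples contains none of them; call it $I_y$. In the same way, choose a triple $J_y$ such that $y+J_y$ is disjoint from $\overline{D_\delta}+J_0+\Gamma$.

Apply Lemma \ref{insert} to these pairs and the scheme of Step 1. For small $\varepsilon$, the inserted cells share no row or column with a central cell, so all central cells are retained. Fill the retained cells as before, and fill the inserted cells with $I_y+J_y$. The merged cells are $0.082$-balanced and $0.082>3/37$, so Lemma \ref{fill} fills them. We obtain a bounded Gabor set $K$ such that, up to null sets,
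$$
K\cap Z=K_1\cap Z,\qquad Y+D_\varepsilon\subset K,\qquad|K\setminus K_1|=O(\varepsilon^d).
$$
The inclusion holds because $0\in I_y+J_y$. The estimate holds because the new cells have bounded size and have base points in $Y+D_\varepsilon$.

Choose $\varepsilon<r/2$ so small that $|K\setminus K_1|<|D_r|$. If $w\in K_1\setminus\overline Z$, then by \eqref{net} the ball $s-w+D_r$ contains some $y+D_\varepsilon$, so it meets $K$ in positive measure. Together with Step 1, this verifies all the conditions of Lemma \ref{mirror}. So $K$ neither tiles nor is spectral.
\end{proof}

\section{Discussion and open problems}\label{open}

\subsection{The conjecture of Liu and Wang}
Problem \ref{FG} grew out of a conjecture in \cite{LW}: if $g$ has compact support and $\G(g,\mathcal J\times\mathcal T)$ is an orthonormal basis, then $|g|$ is a multiple of the indicator function of a set that tiles by $\mathcal J$ and has spectrum $\mathcal T$. The lattices of Section \ref{squares} show that this is also false for $d=2$, and hence, by taking tensor products, for all $d\ge2$.

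\begin{example}
Let $A,B,m_u,l_w,S,K$ be as in Theorem \ref{twelve} and its proof. For a unitary $4\times4$ matrix $(U_{uw})$, put
$$
g=\frac12\sum_{u,w}U_{uw}\,\chi_{m_u+l_w+[0,1)^2}.
$$
Take $C=O$, so that $\beta=1$. For $x\in m_u+[0,1)^2$, the sum in \eqref{fiber} equals $\frac14\sum_wU_{uw}\overline{U_{u'w}}$ if $m=m_u-m_{u'}$, and it vanishes for all other $m$. So $\G(g,A(\Z^2)\times B(\Z^2))$ is an orthonormal basis. For a generic $U$, the function $|g|$ is not constant on its support. For $U_{uw}=3^{-1/2}(-1)^{u\cdot w}\chi_S(m_u+l_w)$, which is unitary by the proof of Lemma \ref{four}, we get $|g|=|K|^{-1/2}\chi_K$, where $K$ neither tiles nor is spectral.
\end{example}

\subsection{Dimension one}
Our constructions need $\Gamma\ne L$, which is impossible on the line. We do not settle two cases of Problem \ref{FG} for $d=1$. The first is that of non-separable sets $\Lambda$ that are not lattices. The second is that of unbounded $K$ and lattices whose projection to the time axis is dense.

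\subsection{Individual lattices}
Theorem \ref{main} determines the pairs $A,B$ for which the answer is positive for every $C$. For all other pairs the answer depends on $C$, since it is positive for $C=O$ by \cite{DL}. It would be interesting to describe the bicharacters $\beta$ that admit a counterexample.

\end{document}
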